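\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\title[Weak Lefschetz property and Fr\"oberg's series]{Weak Lefschetz property and Fr\"oberg's series for powers of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schenck and Seceleanu showed that every artinian ideal of powers of linear forms in three variables has the weak Lefschetz property. In more variables the property can fail, and it has been decided only for special families. We prove that an artinian ideal generated by arbitrary powers of general linear forms in $r$ variables has the weak Lefschetz property if and only if the ideal with the same exponents in $r-1$ variables has Fr\"oberg's Hilbert series. In four variables this decides the property for all exponents and up to nine forms. The validity of the resulting criterion for any number of forms is equivalent to the Segre--Harbourne--Gimigliano--Hirschowitz conjecture. In many variables we prove failure for a range of exponents in which the number of generators can exceed $r$ by a fixed proportion of $r$.
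\end{abstract}

\thanks{{\it 2020 Mathematics Subject Classification.} 13E10, 13D40, 14C20}

\maketitle

\tableofcontents

\section{Introduction}

Let $R=\C[x_1,\dots,x_r]$ and let $A=R/I$ be a graded artinian algebra. One says that $A$ has the {\it Weak Lefschetz Property} (WLP) if, for a general linear form $\ell$, every map $\times\ell:[A]_{j-1}\to[A]_j$ is injective or surjective. A much studied problem asks for which exponents the ideal
\[
I=(l_1^{t_1},\dots,l_s^{t_s}),\qquad s\ge r,
\]
generated by powers of general linear forms, defines an algebra with the WLP.

For $r=3$ it always does \cite{SS}. For $r=4$, Migliore, Mir\'o-Roig and Nagel studied five forms \cite{MMN}, and Migliore and Nagel studied ideals containing a square or a cube \cite{MN}. Harbourne, Schenck and Seceleanu proved failure for $r=4$, $5\le s\le 8$ and large equal exponents, and conjectured the same whenever $s\ge r+1\ge5$ \cite{HSS}. Boij and Lundqvist classified the case $s=r+1$ with equal exponents \cite{BL1}. Recently they gave counterexamples to the conjecture of \cite{HSS} for larger $s$ \cite{BL2}.

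Fr\"oberg's conjecture \cite{F} in $r-1$ variables is known to imply the WLP for general forms in $r$ variables (see \cite{MMN}). Pardue \cite{P} proved that Fr\"oberg's conjecture, taken for all numbers of variables at once, is equivalent to a Lefschetz type statement. We prove an equivalence for each separate choice of $r$ and of the exponents. For a power series $F$, let $[F]_+$ be its truncation just before the first non-positive coefficient.

\begin{thm}\label{intro1}
Let $s\ge r\ge2$, let $l_1,\dots,l_s,\ell$ be general linear forms, and let $A=R/(l_1^{t_1},\dots,l_s^{t_s})$. Then $A$ has the WLP if and only if the Hilbert series of $A/\ell A$ is
\[
\left[\frac{\prod_{i=1}^s(1-z^{t_i})}{(1-z)^{r-1}}\right]_+ .
\]
\end{thm}

The algebra $A/\ell A$ is defined by the same powers of general linear forms in $r-1$ variables. Thus the Hilbert function of $A$, which is usually unknown, is not needed to decide the WLP. For $r=4$ the question becomes one about plane curves. Let $\cL_j$ be the system of plane curves of degree $j$ with multiplicity at least $\max\{0,j-t_i+1\}$ at the $i$-th of $s$ very general points. Let $J$ be the largest $j$ with $h^0(\cL_j)\neq0$.

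\begin{thm}\label{intro2}
Let $r=4$, and consider the condition
\[
(\ast)\qquad \cL_J\cdot E\ge-1\ \text{ for every $(-1)$-curve $E$ of degree at least $2$.}
\]
\begin{itemize}
\item[(a)] If $A$ has the WLP, then $(\ast)$ holds.
\item[(b)] If $s\le9$, then $A$ has the WLP if and only if $(\ast)$ holds.
\item[(c)] The statement that $(\ast)$ implies the WLP for all $s$ and all exponents is equivalent to the Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) conjecture.
\end{itemize}
\end{thm}

We do not prove the SHGH conjecture, so for ten or more forms the sufficiency of $(\ast)$ remains conditional. Our last result concerns many variables.

\begin{thm}\label{intro3}
Suppose that $s\ge r+1$, that all $t_i\ge2$, and that
\[
\sum_{i=1}^s(t_i-1)\ \ge\ 72\,(s-r+1)\,\max_i\,(t_i-1).
\]
Then $A$ fails the WLP. In particular, if $r+1\le s\le\frac{72}{71}(r-1)$, then $R/(l_1^t,\dots,l_s^t)$ fails the WLP for every $t\ge2$.
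\end{thm}

\section{Preliminaries}

Here we collect the known results on which the proofs rest. We write $H_M(z)$ for the Hilbert series of a graded module $M$, and we set $\binom ab=0$ for $a<b$. If $e$ is a linear form, the exact sequence
\[
0\longrightarrow (0:_Me)(-1)\longrightarrow M(-1)\stackrel{\times e}{\longrightarrow}M\longrightarrow M/eM\longrightarrow0
\]
gives
\begin{equation}\label{basic}
H_{M/eM}(z)=(1-z)H_M(z)+z\,H_{(0:_Me)}(z).
\end{equation}

A monomial ideal $\fb\subset P=\C[y_1,\dots,y_n]$ is {\em strongly stable} if $uy_k\in\fb$ implies $uy_i\in\fb$ for every monomial $u$ and all $i<k$. The next theorem is due to Galligo and to Bayer and Stillman (see \cite{BS} and \cite[Chapter 15]{E}). For its use in the study of Lefschetz properties see \cite{Wi}.

\begin{thm}\label{gin}
Let $\fa\subset P$ be a homogeneous ideal, and let $\fb$ be its generic initial ideal for the reverse lexicographic order. Then $\fb$ is strongly stable. For general linear forms $e_1,\dots,e_c$, the algebras $P/(\fa,e_1,\dots,e_c)$ and $P/(\fb,y_n,\dots,y_{n-c+1})$ have the same Hilbert function.
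\end{thm}

We pass from powers of linear forms to fat points by the duality of Emsalem and Iarrobino \cite{EI}, which we need only in the plane.

\begin{thm}\label{duality}
Let $B=\C[x_1,x_2,x_3]/(l_1^{t_1},\dots,l_s^{t_s})$, with $l_1,\dots,l_s$ general. Then $\dim[B]_j=h^0(\cL_j)$ for all $j\ge0$.
\end{thm}

Let $X$ be the blow-up of $\PP^2$ at $s$ very general points. We identify a system $\cL=(d;m_1,\dots,m_s)$, where $d,m_i\ge0$, with the class $dH-\sum m_iE_i$ on $X$. Then
\[
\chi(\cL)=\binom{d+2}2-\sum_i\binom{m_i+1}2 .
\]
A {\em $(-1)$-curve} is a smooth rational curve $E\subset X$ with $E^2=-1$, and its {\em degree} is $E\cdot H$. Those of degree $0$ are the $E_i$. Those of degree $1$ are the strict transforms of the lines through two of the points.

Suppose that $h^0(\cL)>0$. The $(-1)$-curves with $\cL\cdot E<0$ are then disjoint, and each is a fixed component of multiplicity at least $-\cL\cdot E$. Removing them and applying Riemann--Roch gives
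\begin{equation}\label{shgh}
h^0(\cL)\ \ge\ \chi(\cL)+\sum_E\binom{-\cL\cdot E}2,
\end{equation}
where $E$ runs over the $(-1)$-curves. The {\em SHGH conjecture} says that (\ref{shgh}) is an equality whenever $h^0(\cL)>0$. A system is {\em standard} if $d$ is at least the sum of its three largest multiplicities. The following facts are classical (see \cite{Na}, \cite{H1} and \cite{H2}).

\begin{thm}\label{plane}
\begin{itemize}
\item[(1)] The SHGH conjecture holds for $s\le9$.
\item[(2)] A standard system meets every $(-1)$-curve non-negatively.
\item[(3)] The SHGH conjecture is equivalent to the statement that every standard system with $h^0(\cL)>0$ satisfies $h^0(\cL)=\chi(\cL)$.
\end{itemize}
\end{thm}

Finally, we need the Hilbert function of a monomial complete intersection modulo two general linear forms. Its connection with the Verlinde formula is explained in \cite{SX}, and for equal exponents it is computed in \cite{BL2}. We derive the form that we use from two standard results on conformal blocks.

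\begin{lem}\label{verlinde}
Let $M=\C[y_1,\dots,y_s]/(y_1^{a_1+1},\dots,y_s^{a_s+1})$ and $\sigma=\sum a_i$. Write $(1-z)^2H_M(z)=\sum_i\gamma_iz^i$, with $\gamma_i=0$ for $i<0$. Let $e_1,e_2$ be general linear forms. If $j\ge0$ and $w=\sigma-2j\ge\max a_i$, then
\[
\dim[M/(e_1,e_2)M]_j=\sum_{q\ge0}\gamma_{j-q(w+2)} .
\]
\end{lem}

\begin{proof}
After scaling the variables, $e_1=\sum y_i$ and $e_2=\sum\lambda_iy_i$ with distinct $\lambda_i$. The algebra $M$ is the tensor product of the irreducible $\mathfrak{sl}_2$-modules of highest weights $a_1,\dots,a_s$. The raising operator of the $i$-th factor is $\times y_i$, and $[M]_k$ is the space of weight $2k-\sigma$. By Gorenstein duality, the dimension we want is that of the common kernel of $e_1$ and $e_2$ in weight $w$.

Let $k\ge\max\{w,a_1,\dots,a_s\}$. Consider the space of level $k$ conformal blocks on $\PP^1$, with weights $a_i$ at $\lambda_i$ and weight $w$ at $\infty$. By \cite{FSV}, it is isomorphic to the space of vectors of weight $w$ killed by $e_1$ and by $e_2^{k-w+1}$. By the Kac--Walton formula \cite{Wa}, its dimension is
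\[
\sum_{p\in\mathbb Z}\Big(N\big(w+2p(k+2)\big)-N\big(w+2+2p(k+2)\big)\Big),
\]
where $N(v)=N(-v)$ is the dimension of the weight $v$ space of $M$.

Take $k=w$ and put $h_i=\dim[M]_i$. For $q\ge0$ and $i=j-q(w+2)$, the term $p=q$ equals $h_i-h_{i-1}$, and the term $p=-q-1$ equals $h_{i-2}-h_{i-1}$. Their sum is $\gamma_i$.
\end{proof}

\section{Main Results}

The relation between Fr\"oberg's series and the WLP has so far been used in the following way:
\begin{itemize}
\item[(1)] The Hilbert series of a quotient by forms of given degrees is lexicographically at least Fr\"oberg's series \cite{F}.
\item[(2)] Consequently, if $A/\ell A$ has Fr\"oberg's series, then $A$ has the WLP (see \cite{MMN}).
\end{itemize}
This leaves the possibility that $A$ and $A/\ell A$ both have unexpected Hilbert functions, with the two excesses matching so that the WLP holds. We show that this never happens.

The proof applies to a larger class of ideals. Fix non-zero forms $g_1,\dots,g_s$ of positive degrees $t_1,\dots,t_s$, in pairwise disjoint sets of variables. Substitute a general linear form of $R$ for each of these variables, and call the resulting forms $f_1,\dots,f_s\in R$. For $g_i=y_i^{t_i}$ we get powers of general linear forms, so the next statement contains Theorem \ref{intro1}.

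\begin{thm}\label{main}
Let $s\ge r\ge2$, let $A=R/(f_1,\dots,f_s)$, and let $B=A/\ell A$ with $\ell$ general. Write
\[
F(z)=\sum_iF_iz^i=\frac{\prod_{i=1}^s(1-z^{t_i})}{(1-z)^{r-1}} .
\]
For each $j\ge0$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\times\ell:[A]_{i-1}\to[A]_i$ is injective for all $i\le j$;
\item[(ii)] $\dim[B]_i=F_i$ for all $i\le j$.
\end{itemize}
Moreover, $A$ has the WLP if and only if $H_B=[F]_+$.
\end{thm}

\begin{proof}
The algebra $A$ is artinian. Indeed, vanishing at a given point of $\PP^{r-1}$ imposes one condition on each of the $s$ independent substitutions, and $s>r-1$.

Let $P=\C[y_1,\dots,y_n]$ be the polynomial ring in all the variables of the $g_i$, so that $n\ge s\ge r$. Put $\fa=(g_1,\dots,g_s)$. As the sets of variables are disjoint,
\[
H_{P/\fa}(z)=\frac{\prod_i(1-z^{t_i})}{(1-z)^n}.
\]
Choose general linear forms $e_1,\dots,e_n\in P$ and set
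\[
M_k=P/(\fa,e_1,\dots,e_{n-k}),\qquad K_k=(0:_{M_k}e_{n-k+1}).
\]
The substitution is a general linear surjection $P\to R$, so its kernel is generated by $n-r$ general linear forms. We may therefore identify $A$ with $M_r$, $\ell$ with $e_{n-r+1}$, and $B$ with $M_{r-1}$. Repeated use of (\ref{basic}) gives
\begin{equation}\label{defect}
H_B(z)-F(z)=\sum_{k=r}^n(1-z)^{k-r}\,z\,H_{K_k}(z).
\end{equation}
We show that (i) and (ii) are both equivalent to
\begin{equation}\label{regular}
[K_k]_i=0\quad\text{for all } r\le k\le n\text{ and all } i<j.
\end{equation}

Each non-zero summand in (\ref{defect}) has a positive lowest coefficient, so the terms of lowest degree cannot cancel. Hence (ii) is equivalent to (\ref{regular}). For the same reason, (ii) implies
\begin{equation}\label{next}
\dim[B]_{j+1}\ge F_{j+1}.
\end{equation}

Condition (i) is the case $k=r$ of (\ref{regular}). It remains to deduce the other cases from it. Let $\fb$ be the generic initial ideal of $\fa$, and put
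\[
\overline M_k=P/(\fb,y_{k+1},\dots,y_n).
\]
By Theorem \ref{gin} and (\ref{basic}), the modules $K_k$ and $(0:_{\overline M_k}y_k)$ have the same Hilbert function. So $K_k$ vanishes in all degrees less than $j$ if and only if $\fb$ has no minimal monomial generator of degree at most $j$ whose last variable is $y_k$.

Assume (i), and suppose that $\fb$ has a minimal generator of degree at most $j$ whose last variable is $y_k$, with $k>r$. Write it as $uv$, where $u$ is a monomial in $y_1,\dots,y_{r-1}$ and $v\neq1$ is a monomial in $y_r,\dots,y_n$. Strong stability gives $u\,y_r^{\deg v}\in\fb$. Let $u'$ be a minimal generator dividing this monomial. It has degree at most $j$ and involves only $y_1,\dots,y_r$. By (i), it does not involve $y_r$. Hence $u'$ divides $u$, which contradicts the minimality of $uv$. This proves (\ref{regular}).

Finally, let $J$ be the top degree of $B$. The map $\times\ell:[A]_{i-1}\to[A]_i$ is surjective for $i>J$, and it is not surjective for $0\le i\le J$. So the WLP is condition (i) for $j=J$, which is equivalent to (ii) for $j=J$. If the latter holds, then $F_0,\dots,F_J$ are positive and $F_{J+1}\le0$ by (\ref{next}). Hence $H_B=[F]_+$. Conversely, $H_B=[F]_+$ gives (ii) for $j=J$.
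\end{proof}

\begin{rem}
Each $g_i$ may be a general form in $r$ variables, or a power of one. Thus each artinian case of Fr\"oberg's conjecture with $s\ge r$ forms in $r-1$ variables is equivalent to the WLP for forms of the same degrees in $r$ variables. The same holds for Nicklasson's conjecture on powers of general forms \cite{Ni}.
\end{rem}

We now turn to four variables.

\begin{proof}[Proof of Theorem \ref{intro2}]
By Theorem \ref{duality}, $\dim[B]_j=h^0(\cL_j)$, so $J$ is the top degree of $B$. Put $m_i(j)=\max\{0,j-t_i+1\}$.

We first compare $F_j$ with the right-hand side of (\ref{shgh}), for $0\le j\le J$. Any three of the powers form a regular sequence in three variables. As $[B]_j\neq0$, we get $j\le t_a+t_b+t_c-3$ for all distinct $a,b,c$. Therefore
\[
F_j=\binom{j+2}2-\sum_a\binom{j-t_a+2}2+\sum_{a<b}\binom{j-t_a-t_b+2}2 .
\]
The first two terms give $\chi(\cL_j)$. For the line $E_{ab}$ through the $a$-th and $b$-th points,
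\[
-\cL_j\cdot E_{ab}=m_a(j)+m_b(j)-j .
\]
If both multiplicities are positive, this equals $j-t_a-t_b+2$. Otherwise both numbers are at most $0$. Since also $\cL_j\cdot E_i\ge0$ for all $i$, inequality (\ref{shgh}) becomes
\begin{equation}\label{four}
\dim[B]_j\ \ge\ F_j+\varepsilon_j,\qquad\text{where }\ \varepsilon_j=\sum_{\deg E\ge2}\binom{-\cL_j\cdot E}2 .
\end{equation}
Equality holds if the SHGH conjecture holds for $s$ points.

Next let $E=\delta H-\sum\mu_iE_i$ be a $(-1)$-curve with $\delta\ge2$. All $\mu_i$ are non-negative, so
\[
j\longmapsto\cL_j\cdot E=\delta j-\sum_i\mu_im_i(j)
\]
is concave. It vanishes at $j=0$, and hence
\begin{equation}\label{concave}
\cL_j\cdot E\ \ge\ \frac jd\,(\cL_d\cdot E)\qquad\text{for }0\le j\le d,\ d\ge1 .
\end{equation}
Condition $(\ast)$ says that $\varepsilon_J=0$. By (\ref{concave}), it implies that $\varepsilon_j=0$ for all $j\le J$.

\vskip 2mm
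\noindent\underline{Part (a)} If $A$ has the WLP, then $\dim[B]_J=F_J$ by Theorem \ref{main}. So (\ref{four}) gives $\varepsilon_J=0$.

\vskip 2mm
\noindent\underline{Part (b)} Assume $(\ast)$ and the SHGH conjecture for $s$ points. Then $\dim[B]_j=F_j$ for all $j\le J$. By Theorem \ref{main}, $\times\ell:[A]_{j-1}\to[A]_j$ is injective for $j\le J$. It is surjective for $j>J$, so $A$ has the WLP. By Theorem \ref{plane}(1), this applies whenever $s\le9$.

\vskip 2mm
\noindent\underline{Part (c)} We have just seen that the SHGH conjecture makes $(\ast)$ sufficient. Conversely, suppose that $(\ast)$ always implies the WLP. Let $\cL=(d;m_1,\dots,m_u)$ be a standard system with $h^0(\cL)>0$. By Theorem \ref{plane}(3), it is enough to show that $h^0(\cL)=\chi(\cL)$. We may assume that $d\ge1$.

Put $t_i=d-m_i+1\ge1$ for $i\le u$, and append $\binom{d+3}2$ exponents equal to $d+1$. The added powers span all ternary forms of degree $d+1$, and $\cL_d$ is the system $\cL$ with some zero multiplicities appended. Hence $J=d$. By Theorem \ref{plane}(2), $\cL_d$ meets every $(-1)$-curve non-negatively. It follows that $(\ast)$ holds and that $F_d=\chi(\cL)$. So the corresponding algebra $A$ has the WLP, and Theorem \ref{main} gives
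\[
h^0(\cL)=\dim[B]_d=F_d=\chi(\cL).\qedhere
\]
\end{proof}

\begin{rem}
For equal exponents $t_i=a+1$ the criterion has a closed form. For $s=5,6,7,8,9$, the system $(j;m,\dots,m)$ is non-empty exactly when $j\ge\rho m$, where $\rho=2,\frac{12}5,\frac{21}8,\frac{48}{17},3$ respectively (see \cite{Na}, \cite{H1}). It meets a $(-1)$-curve of degree $\delta$ in $m-\delta(3m-j)$. For $s=5,6,7,8$ the largest value of $\delta$ is $2,2,3,6$. So in four variables the WLP always holds for $s=9$, and for $5\le s\le8$ it fails exactly in the following cases:
\[
\begin{array}{ll}
s=5:\quad a\ge2, & s=6:\quad 3\lfloor 12a/7\rfloor\ge5a+2,\\[1mm]
s=7:\quad 5\lfloor 21a/13\rfloor\ge8a+2,\qquad & s=8:\quad 11\lfloor 48a/31\rfloor\ge17a+2.
\end{array}
\]
\end{rem}

For Theorem \ref{intro3} we use (\ref{regular}), which shows that the WLP of $A$ constrains every algebra $M_k$ with $k\ge r-1$. We bound the top degree of $B$ from below by multiplying elements of inverse systems, as is done in \cite{BL1}. We have not tried to optimize the constant $72$.

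\begin{proof}[Proof of Theorem \ref{intro3}]
Put $a_i=t_i-1$, $\sigma=\sum a_i$, $a=\max a_i$ and $c=s-r+1\ge2$. The hypothesis is $\sigma\ge72ca$. In particular, $\sigma\ge144$ and $s\ge144$. As in the proof of Theorem \ref{main}, we have $B=M/(e_1,\dots,e_c)M$, where
\[
M=\C[y_1,\dots,y_s]/(y_1^{a_1+1},\dots,y_s^{a_s+1})
\]
and the $e_k$ are general linear forms. Set $j=\lceil(\sigma+2)/3\rceil$.

\vskip 2mm
\noindent\underline{Step 1} We show that $[B]_j\neq0$.

Let $y_i$ act on $\C[Y_1,\dots,Y_s]$ as $\partial/\partial Y_i$. The dual of $[B]_D$ is the space of forms of degree $D$ that have degree at most $a_i$ in each $Y_i$ and are killed by the derivations $e_1,\dots,e_c$.

Write down the index $1$ exactly $a_1$ times, then the index $2$ exactly $a_2$ times, and so on. Deal this list cyclically into $a$ piles $T_1,\dots,T_a$. No pile contains an index twice, the index $i$ lies in exactly $a_i$ piles, and every pile has at least $\lfloor\sigma/a\rfloor\ge72c$ elements.

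Fix a pile $T$, with $N$ elements. Let $Q$ be the quotient of $\C[y_i:i\in T]/(y_i^2:i\in T)$ by the restrictions of $e_1,\dots,e_c$, and let $d$ be its top degree. For real $0<z<1$, repeated use of (\ref{basic}) gives
\[
(1-z)^c(1+z)^N\ \le\ H_Q(z)\ \le\ \sum_{i\le d}\binom Niz^i .
\]
Take $z=4/5$ and divide by $(1+z)^N$. We find that a binomial random variable with parameters $N$ and $4/9$ is at most $d$ with probability at least $5^{-c}$. If $d\le4N/9$, Hoeffding's inequality \cite{Ho} bounds this probability by $\exp\big(-2(4N/9-d)^2/N\big)$. So in every case
\[
d\ \ge\ \frac{4N}9-\sqrt{\frac{Nc\log5}2}\ \ge\ \Big(\frac49-\frac{\sqrt{\log5}}{12}\Big)N\ >\ 0.3387\,N .
\]

By duality there is a non-zero form $G_T$ of degree $d$ in the variables $Y_i$, $i\in T$, which has degree at most one in each variable and is killed by $e_1,\dots,e_c$. By the Leibniz rule, $G_{T_1}\cdots G_{T_a}$ is also killed by $e_1,\dots,e_c$. It has degree at most $a_i$ in $Y_i$, and its total degree $D$ satisfies
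\[
3D>1.016\,\sigma>\sigma+2 .
\]
Thus $[B]_D\neq0$ and $D\ge j$, so $[B]_j\ne0$.

\vskip 2mm
\noindent\underline{Step 2} Suppose that $A$ has the WLP. By Step 1, condition (i) of Theorem \ref{main} holds for this $j$, and hence so does (\ref{regular}). Here $n=s$ and $s-1\ge r$, so (\ref{regular}) applies to $k=s$ and $k=s-1$. With the notation of Lemma \ref{verlinde}, equation (\ref{basic}) then gives
\begin{equation}\label{expected}
\dim[M/(e_1,e_2)M]_j=\gamma_j .
\end{equation}

On the other hand, $j\le(\sigma+4)/3$, so $w=\sigma-2j\ge(\sigma-8)/3\ge a$ and Lemma \ref{verlinde} applies. We have
\[
u:=j-(w+2)=3j-\sigma-2\in\{0,1,2\},\qquad j-2(w+2)=u-w-2<0 .
\]
Therefore $\dim[M/(e_1,e_2)M]_j=\gamma_j+\gamma_u$. Since all $a_i\ge1$,
\[
\gamma_0=1,\qquad \gamma_1=s-2,\qquad \gamma_2\ge\binom s2-2s+1,
\]
and these three numbers are positive. This contradicts (\ref{expected}), so $A$ fails the WLP.

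For equal exponents the hypothesis reads $s\ge72(s-r+1)$, that is, $s\le\frac{72}{71}(r-1)$.
\end{proof}

\begin{rem}
By Theorems \ref{intro1} and \ref{intro3}, the $t$-th powers of $s$ general linear forms in $n$ variables do not have Fr\"oberg's series when $t\ge2$ and $n+2\le s\le\frac{72}{71}n$. Boij and Lundqvist \cite{BL2} showed that the Iarrobino--Fr\"oberg conjecture fails for all large $n$. Here the failure is obtained for every $t\ge2$ and for a number of excess generators that grows linearly with $n$.
\end{rem}

\end{document}
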